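\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{\tilde{J}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Steiner bundles with maximal jumping locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Arrondo and Marchesi, of the reduced Steiner bundles on a Grassmannian whose jumping locus has maximal dimension. Both the bound for this dimension and the list of bundles attaining it are deduced from the dimension of the variety of matrices of bounded rank. The proof needs no induction and works in any characteristic.
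\end{abstract}
\maketitle

\section*{Introduction}
In 1961 (see \cite{schw}) Schwarzenberger constructed the vector bundles that now bear his name, and in 1993 (see \cite{dk}) Dolgachev and Kapranov placed them in the larger family of Steiner bundles. In rank $n$ on $\PP^n$, they can be recognized inside this family by their many unstable hyperplanes, as shown by Vall\`es in 2000 (see \cite{val}) and by Ancona and Ottaviani in 2001 (see \cite{ao}). For arbitrary rank, Arrondo bounded the dimension of the locus of \emph{jumping pairs} and classified the bundles attaining the bound (see \cite[Theorems 2.8 and 3.7]{arr}). Arrondo and Marchesi did the same on every Grassmannian $\GG(k,n)$ in characteristic zero (see \cite[Theorems 3.9 and 4.5]{am}), and with Soares they went on to other smooth projective varieties (see \cite{ams}).

The purpose of this paper is to prove the classification of \cite{am} in a simpler way. The proofs in \cite{arr} and \cite{am} project repeatedly from jumping pairs until a known case is reached. They then reconstruct the jumping locus along the chain of projections, using the classification of varieties of minimal degree. We avoid this reconstruction. For $k\geq 1$, a single projection and the expansion of one determinant show that, apart from one elementary family, the bound is not attained by any tangent space. For $k=0$, we apply the bound itself to the linear span and to a projection of the jumping locus, and find directly that it contains a rational normal curve or a Veronese surface. No Chern classes appear, and the only varieties of minimal degree that we need to recognize are curves.

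Several ingredients are borrowed. The translation into linear algebra, the use of tangent spaces, the projection from a jumping pair and the construction in Lemma \ref{lem-basic} come from \cite{arr} and \cite{am}. Our proof of the bound is closest to the one in \cite[Section 4]{ams}, which also passes to the projected bundle and then applies Porteous' formula. Lemma \ref{lem-excess} is classical. We include proofs of all of these, so that nothing below depends on the results of those papers.

In Section \ref{sec-steiner} we describe Steiner bundles as spaces of matrices and prove three estimates for the dimension of such a space. The last of them (see Lemma \ref{lem-block}) is the key to the case $k\geq 1$.

In Section \ref{sec-schw} we recall Schwarzenberger bundles and construct the elementary family mentioned above (see Lemma \ref{lem-basic}).

In Section \ref{sec-jump} we bound the tangent spaces of the jumping locus, keeping track of the error term (see Theorem \ref{thm-tang}).

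Finally, Section \ref{sec-class} contains the statement and the proof of the classification (see Theorem \ref{thm-class}).

\section{Steiner bundles and spaces of matrices}\label{sec-steiner}
We begin with the notation. The ground field is algebraically closed, of any characteristic. We write $G(m,V)$ for the variety of $m$-dimensional subspaces of a vector space $V$, and $\PP(V)=G(1,V^*)$. A nonzero vector and the point it defines are denoted by the same letter. We fix $0\leq k<n$ and put
$$
m=k+1.
$$
Let $\UU$ be the universal subbundle, of rank $m$, on $\GG=\GG(k,n)$.

Besides elementary dimension theory and the cohomology of line bundles on projective space, we use three standard facts.
\begin{itemize}
\item[(F1)] For $p,q\geq m$, the $p\times q$ matrices of rank at most $m$ form an irreducible affine cone of dimension $m(p+q-m)$ (see \cite[Proposition 12.2]{har}).
\item[(F2)] An irreducible curve that spans $\PP^d$ and meets every hyperplane in at most $d$ points is a rational normal curve, that is, $\PP^1$ embedded by $|\OO_{\PP^1}(d)|$ (see \cite[Proposition 18.9]{har}).
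\item[(F3)] Every vector bundle on $\PP^1$ is a direct sum of line bundles (Grothendieck).
\end{itemize}

\begin{Definition}
Let $S$ and $T$ be vector spaces of dimensions $s\geq 1$ and $t$. An \emph{$(s,t)$-Steiner bundle} on $\GG$ is a vector bundle $F$ given by an exact sequence
$$
0\longrightarrow S\otimes\UU\longrightarrow T\otimes\OO_\GG\longrightarrow F\longrightarrow 0.
$$
It is \emph{reduced} if $H^0(F^\vee)=0$.
\end{Definition}

Put $A=S^*$ and $B=H^0(\UU^\vee)$, so that $\dim B=n+1$ and $\GG=G(m,B^*)$. The first map of the sequence is induced by a linear map
$$
\mu: A^*\otimes B^*\longrightarrow T.
$$
Injectivity on the fibers means that $\mu$ is injective on $A^*\otimes U$ for every $U\in G(m,B^*)$. Equivalently, $\ker\mu$ contains no nonzero tensor of rank at most $m$. The transpose of $\mu$ has kernel $H^0(F^\vee)$. Hence a reduced Steiner bundle is determined by the subspace $W=T^*$ of $A\otimes B$, and $\mu$ is the quotient by its annihilator $W^\perp$.

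\subsection{Transitive spaces}
In this subsection $A$ and $B$ are arbitrary finite dimensional vector spaces.

\begin{Definition}
A subspace $W\subset A\otimes B$ is \emph{$m$-transitive} if $W^\perp\subset A^*\otimes B^*$ contains no nonzero tensor of rank at most $m$. Its \emph{excess} is
$$
e(W)=\dim W-m(\dim A+\dim B-m).
$$
\end{Definition}

Both notions are symmetric in $A$ and $B$. The first is taken from operator theory (see \cite{dmr}), and it corresponds to the $m$-generic matrices of \cite{eis}. If $D\subset A^*\otimes B^*$ is the cone of tensors of rank at most $m$, it says that the elements of $W$, regarded as linear forms, have no common zero on $D$ other than the origin.

The next result is Hopf's lemma when $m=1$; for general $m$ see \cite[Theorem 1.2]{dmr}.

\begin{Lemma}\label{lem-excess}
If $W\subset A\otimes B$ is $m$-transitive and $\dim A,\dim B\geq m$, then $e(W)\geq 0$.
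\end{Lemma}
\begin{proof}
The origin is cut out in $D$ by $\dim W$ equations, so $\dim W\geq\dim D$. Now use (F1).
\end{proof}

\begin{Lemma}\label{lem-quot}
Let $W\subset A\otimes B$ be $m$-transitive, with $\dim B\geq m$, and let $A_1\subset A$ be a subspace of codimension at least $m$. Then the image $W'$ of $W$ in $(A/A_1)\otimes B$ is $m$-transitive, and
$$
\dim\big(W\cap(A_1\otimes B)\big)=m\dim A_1+e(W)-e(W')\leq m\dim A_1+e(W).
$$
\end{Lemma}
\begin{proof}
The inclusion $(A/A_1)^*\otimes B^*\subset A^*\otimes B^*$ preserves ranks and takes $W'^\perp$ into $W^\perp$, so $W'$ is $m$-transitive. The equality holds because $W\cap(A_1\otimes B)$ is the kernel of $W\to W'$. The inequality is Lemma \ref{lem-excess} for $W'$.
\end{proof}

For nonzero $a\in A$ and $b\in B$, we write $W_a$ for the image of $W$ in $(A/\langle a\rangle)\otimes B$, and
$$
B_a=\{b'\in B \mid a\otimes b'\in W\},\qquad A_b=\{a'\in A\mid a'\otimes b\in W\}.
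$$
When $\dim A\geq m+1$ and $\dim B\geq m$, the lemma gives
\begin{equation}\label{eq-fiber}
\dim B_a=m+e(W)-e(W_a)\leq m+e(W).
\end{equation}

The third estimate rests on the following observation: on a suitable part of $D$, the $2m$ entries of a $2\times m$ block can be made to vanish with only $2m-1$ equations.

\begin{Lemma}\label{lem-block}
Let $W\subset A\otimes B$ be $m$-transitive, with $m\geq 2$ and $\dim A,\dim B\geq m+1$. If $W$ contains $P\otimes\Gamma$ for some subspaces $P\subset A$ and $\Gamma\subset B$ of dimensions $2$ and $m$, then $e(W)\geq 1$.
\end{Lemma}
\begin{proof}
Choose bases $\{a_i\}$ of $A$ and $\{b_j\}$ of $B$ with $P=\langle a_1,a_2\rangle$ and $\Gamma=\langle b_1,\ldots,b_m\rangle$. The tensors $x_{ij}=a_i\otimes b_j$ are the matrix coordinates on $A^*\otimes B^*$. Let $Y\subset D$ be defined by the $2m-1$ equations
$$
x_{12}=\cdots=x_{1m}=0,\qquad x_{21}=\cdots=x_{2m}=0.
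$$
The upper left minor of order $m+1$ vanishes on $D$. Expanding it along the second row and then along the first, we get
$$
x_{11}\,x_{2,m+1}\,\delta=0\quad\text{on } Y,
$$
where $\delta$ is the minor with rows $3,\ldots,m+1$ and columns $2,\ldots,m$.

Consider the matrix with $x_{2,m+1}=1$, with $x_{j+1,j}=1$ for $2\leq j\leq m$, and with all other entries zero. It has rank $m$, lies in $Y$ and satisfies $x_{2,m+1}\delta=1$. Let $Z$ be an irreducible component of $Y$ through it. Then $x_{11}$ vanishes on $Z$, and hence so do all the forms in $P\otimes\Gamma$.

Being a component of a cone, $Z$ contains the origin. A basis of a complement of $P\otimes\Gamma$ in $W$ therefore cuts out exactly the origin in $Z$. Thus
$$
\dim D-(2m-1)\leq\dim Z\leq\dim W-2m,
$$
which gives $e(W)=\dim W-\dim D\geq 1$.
\end{proof}

\section{Schwarzenberger bundles}\label{sec-schw}
We now recall the bundles that appear in the classification.

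\begin{Definition}[\cite{arr,am}]
Let $L$ and $M$ be globally generated vector bundles on a projective variety $X$, and identify $\GG$ with $G(m,H^0(M))$. Suppose that multiplication of sections induces a map $H^0(L)\otimes\UU\to H^0(L\otimes M)\otimes\OO_\GG$ that is injective on every fiber. Its cokernel is the \emph{Schwarzenberger bundle} of the triple $(X,L,M)$.
\end{Definition}

\begin{Remark}\label{rem-crit}
Let $F$ be the reduced Steiner bundle given by $W\subset A\otimes B$. Suppose there are isomorphisms $A^*\simeq H^0(L)$ and $B^*\simeq H^0(M)$ under which the multiplication $A^*\otimes B^*\to H^0(L\otimes M)$ is surjective with kernel $W^\perp$. Then the multiplication is identified with $\mu$, so $F$ is the Schwarzenberger bundle of $(X,L,M)$.
\end{Remark}

\begin{Lemma}\label{lem-basic}
Let $W\subset A\otimes B$ be $m$-transitive, with $\dim A=m+1$. On $\PP^m=G(1,A)$, the inclusion $\OO(-1)\subset A\otimes\OO$ induces an exact sequence of vector bundles
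\begin{equation}\label{eq-E}
0\longrightarrow E\longrightarrow B\otimes\OO(-1)\longrightarrow\frac{A\otimes B}{W}\otimes\OO\longrightarrow 0.
\end{equation}
The bundle $M=E^\vee(-1)$ is globally generated, $H^0(M)=B^*$, and the multiplication
$$
A^*\otimes B^*=H^0(\OO(1))\otimes H^0(M)\longrightarrow H^0(M(1))
$$
is surjective with kernel $W^\perp$.
\end{Lemma}
\begin{proof}
If the map on the right of \eqref{eq-E} were not surjective at a point $a$, some nonzero element of $W^\perp$ would annihilate $a\otimes B$. It would lie in $a^\perp\otimes B^*$ and so have rank at most $m$, which is impossible. This gives \eqref{eq-E}. Dualizing and twisting, we obtain
$$
0\longrightarrow W^\perp\otimes\OO(-1)\longrightarrow B^*\otimes\OO\longrightarrow M\longrightarrow 0.
$$
Since $H^0(\OO(-1))=H^1(\OO(-1))=H^1(\OO)=0$, the statement follows by taking sections in this sequence and in its twist by $\OO(1)$.
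\end{proof}

\section{The jumping locus}\label{sec-jump}
This section is devoted to the bound for the dimension of the locus of jumping pairs.

\begin{Definition}
The \emph{jumping locus} of an $m$-transitive space $W\subset A\otimes B$ is the closed subset
$$
\JJ(W)=\{(a,\Gamma)\in G(1,A)\times G(m,B)\mid a\otimes\Gamma\subset W\}.
$$
Its points are the \emph{jumping pairs}, and its two projections are denoted by $\pi_1$ and $\pi_2$. For a reduced Steiner bundle we put $\JJ(F)=\JJ(T^*)$.
\end{Definition}

\begin{Theorem}\label{thm-tang}
Let $W\subset A\otimes B$ be $m$-transitive, with $\dim A,\dim B\geq m+1$. Let $(a,\Gamma)$ be a jumping pair, and put
$$
P=\{\alpha\in A/\langle a\rangle\mid\alpha\otimes\Gamma\subset W_a\}.
$$
Then
\begin{equation}\label{eq-tang}
\dim T_{(a,\Gamma)}\JJ(W)\ \leq\ m\big(e(W)-e(W_a)\big)+\dim P\ \leq\ m\big(e(W)+1\big)-(m-1)\,e(W_a).
\end{equation}
In particular $\dim\JJ(W)\leq m(e(W)+1)$.
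\end{Theorem}
\begin{proof}
Write $A=\langle a\rangle\oplus A'$ and $B=\Gamma\oplus B'$. The pairs $(\alpha,\psi)\in A'\oplus\Hom(\Gamma,B')$ form an affine chart of $G(1,A)\times G(m,B)$ centered at $(a,\Gamma)$. In it, $\JJ(W)$ is defined by $(a+\alpha)\otimes(b+\psi(b))\in W$ for all $b\in\Gamma$. Hence every tangent vector $(\alpha,\psi)$ satisfies
$$
\alpha\otimes b+a\otimes\psi(b)\in W\quad\text{for all } b\in\Gamma.
$$
Reducing modulo $a$, we see that the class of $\alpha$ lies in $P$. The solutions with $\alpha=0$ form the space $\Hom(\Gamma,B'\cap B_a)$. By \eqref{eq-fiber}, its dimension is $m(\dim B_a-m)=m(e(W)-e(W_a))$. This proves the first inequality.

Take now a nonzero $b\in\Gamma$, so that $P\otimes b\subset W_a$. Applying \eqref{eq-fiber} to $W_a$, with the two factors exchanged, we get $\dim P\leq m+e(W_a)$. This is the second inequality. The last assertion follows because $e(W_a)\geq 0$ by Lemma \ref{lem-excess}.
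\end{proof}

For a reduced $(s,t)$-Steiner bundle $F$ we have $e(T^*)=t-(k+1)(s+n-k)$, and the number $m(e(T^*)+1)$ is the bound of \cite{am}. As in that paper, $\JJ(F)$ is said to have \emph{maximal dimension} if
\begin{equation}\label{eq-max}
\dim\JJ(F)=m\big(e(T^*)+1\big)=(k+1)\big(t-(k+1)(s+n-k-1)-k\big).
\end{equation}

\begin{Remark}\label{rem-small}
Theorem \ref{thm-tang} applies to $F$ when $s\geq k+2$. If $s\leq k+1$, every tensor has rank at most $m$, so $T^*=A\otimes B$ and every pair is a jumping pair. Put $g=(k+1)(n-k)$. Then $\dim\JJ(F)=s-1+g$ and $m(e(T^*)+1)=(s-m)g+m$. The difference of these numbers is $(m+1-s)(g-1)$. So, in this range, \eqref{eq-max} holds only if $g=1$, that is, if $k=0$ and $n=1$.
\end{Remark}

\section{The classification}\label{sec-class}
Before stating the main theorem, we prove two lemmas that are needed only on the projective space.

\subsection{Spans and projections of the jumping locus}
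In this subsection $m=1$. Jumping pairs are then the pairs of points $(a,b)$ with $a\otimes b\in W$, so that $A$ and $B$ play the same role. We call a $1$-transitive space $W\subset A\otimes B$ \emph{extremal} if
$$
\dim A\geq 3,\qquad\dim B\geq 3,\qquad\dim\JJ(W)=e(W)+1.
$$
For such a space we put $e=e(W)$, and we fix an irreducible component $X$ of $\JJ(W)$ of dimension $e+1$, with its reduced structure.

\begin{Lemma}\label{lem-span}
Let $W$ be extremal. As $(a,b)$ varies in $X$, the vectors $a$ span $A$, the vectors $b$ span $B$, and the tensors $a\otimes b$ span $W$.
\end{Lemma}
\begin{proof}
Call the three spans $A_0$, $B_0$ and $W_0$. By \eqref{eq-fiber} and its symmetric version, the fibers of $\pi_1$ and $\pi_2$ have dimension at most $e$. None of them can contain $X$, so $\dim A_0,\dim B_0\geq 2$.

The subspace $W_0\subset A_0\otimes B_0$ is $1$-transitive. Indeed, if $f\in A_0^*$ and $f'\in B_0^*$ are nonzero, then neither $f(a)$ nor $f'(b)$ vanishes identically on $X$. Since $X$ is irreducible, their product does not vanish identically either.

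As $X\subset\JJ(W_0)$, Theorem \ref{thm-tang} gives $e(W_0)\geq e$, that is,
\begin{equation}\label{eq-span}
\dim W_0\geq e+\dim A_0+\dim B_0-1.
\end{equation}
If $A_0\neq A$, Lemma \ref{lem-quot} gives $\dim W_0\leq e+\dim A_0$, which contradicts \eqref{eq-span} because $\dim B_0\geq 2$. So $A_0=A$, and by symmetry $B_0=B$. Now \eqref{eq-span} reads $\dim W_0\geq\dim W$.
\end{proof}

\begin{Lemma}\label{lem-proj}
Let $W$ be extremal and let $(a,b)$ be any point of $\JJ(W)$. Then
\begin{itemize}
\item[(i)] $B_a=\langle b\rangle$ and $A_b=\langle a\rangle$;
\item[(ii)] $e(W_a)=e$ and $\dim\JJ(W_a)=e+1$.
\end{itemize}
Moreover, $\pi_1$ and $\pi_2$ map $X$ isomorphically onto its images.
\end{Lemma}
\begin{proof}
Put $h=\dim B_a\geq 1$. By Theorem \ref{thm-tang} and \eqref{eq-fiber},
\begin{equation}\label{eq-proj}
\dim\JJ(W_a)\leq e(W_a)+1=e+2-h.
\end{equation}
Consider the map
$$
\rho:X\setminus\pi_1^{-1}(a)\longrightarrow\JJ(W_a),\qquad(a',b')\longmapsto(a'\bmod a,\ b').
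$$
Its domain is nonempty by Lemma \ref{lem-span}, and each of its fibers is contained in a line. So its image has dimension at least $e$, and \eqref{eq-proj} gives $h\leq 2$. In particular $B_a\neq B$.

By Lemma \ref{lem-span} again, the condition $b'\notin B_a$ defines a nonempty open subset of $X$, which lies in the domain of $\rho$. On this subset $\rho$ is injective: if $(a',b')$ and $(a'+\lambda a,b')$ are jumping pairs, then $\lambda a\otimes b'\in W$, so $\lambda=0$. Hence $\dim\JJ(W_a)\geq e+1$. Comparing with \eqref{eq-proj}, we get $h=1$ and (ii). The other half of (i) follows by symmetry.

By (i), $\pi_1$ is injective on $X$, with inverse $a\mapsto(a,B_a)$. The line $B_a$ is the kernel of a matrix that depends linearly on $a$ and has constant rank on $\pi_1(X)$. So the inverse is a morphism, by Cramer's rule. The same holds for $\pi_2$.
\end{proof}

\subsection{Bundles with jumping locus of maximal dimension}
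We can now prove the theorem of Arrondo and Marchesi.

\begin{Theorem}\label{thm-class}
Let $F$ be a reduced $(s,t)$-Steiner bundle on $\GG(k,n)$ whose jumping locus has maximal dimension. Then $F$ is the Schwarzenberger bundle of one of the following triples:
\begin{itemize}
\item[(i)] $(\PP^1,\OO_{\PP^1}(s-1),\OO_{\PP^1}(n))$, with $k=0$ and $t=n+s$;
\item[(ii)] $(\PP^1,E(-1),\OO_{\PP^1}(1))$, with $k=0$ and $n=1$, where $E=\bigoplus_{i=1}^{t-s}\OO_{\PP^1}(d_i)$ and all $d_i\geq 1$;
\item[(iii)] $(\PP^{k+1},\OO_{\PP^{k+1}}(1),E^\vee(-1))$, with $s=k+2$, where $\PP^{k+1}=\PP(S)$ and $E$ is defined by the exact sequence
$$
0\longrightarrow E\longrightarrow H^0(\UU^\vee)\otimes\OO_{\PP(S)}(-1)\longrightarrow\frac{S^*\otimes H^0(\UU^\vee)}{T^*}\otimes\OO_{\PP(S)}\longrightarrow 0;
$$
\item[(iv)] $(\PP^2,\OO_{\PP^2}(1),\OO_{\PP^2}(1))$, with $k=0$, $n=2$, $s=3$ and $t=6$.
\end{itemize}
\end{Theorem}

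For the proof, let $W=T^*\subset A\otimes B$ and $e=e(W)$.

If $s=k+2$, then Lemma \ref{lem-basic} and Remark \ref{rem-crit} give case (iii).

If $k=0$ and $n=1$, then $\dim B=m+1$, and we apply Lemma \ref{lem-basic} with the factors exchanged. It shows that $F$ is the Schwarzenberger bundle of $(\PP^1,L,\OO_{\PP^1}(1))$, where $L$ is globally generated of rank $s-\dim W^\perp=t-s$. By (F3), $L(1)$ is a sum of line bundles of positive degree. This is case (ii).

By Remark \ref{rem-small}, we may assume from now on that $s\geq k+3$ and $(k,n)\neq(0,1)$.

\subsection*{The case $k=0$}
Here $W$ is extremal. Let $X$ be a component of $\JJ(W)$ of dimension $e+1$, and consider on it the line bundles $L=\pi_1^*\OO(1)$ and $M=\pi_2^*\OO(1)$. We first determine the triple $(X,L,M)$.

\medskip
\noindent\textbf{Case $e=0$.} Then $t=n+s$ and $X$ is a curve. We claim that any $s$ distinct points of $\pi_1(X)$ are linearly independent. If not, we take a minimal dependent subset and rescale its vectors. This gives distinct points $(a_0,b_0),\ldots,(a_j,b_j)$ of $X$, with $1\leq j\leq s-1$, such that $a_1,\ldots,a_j$ are independent and
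$$
a_0=a_1+\cdots+a_j.
$$
Put $A_1=\langle a_1,\ldots,a_j\rangle\neq A$. By Lemma \ref{lem-quot}, the space $W\cap(A_1\otimes B)$ has dimension at most $j$, so the independent tensors $a_1\otimes b_1,\ldots,a_j\otimes b_j$ are a basis of it. Hence
$$
(a_1+\cdots+a_j)\otimes b_0=\sum_{i=1}^{j}c_i\,a_i\otimes b_i
$$
for some scalars $c_i$. Comparing the coefficients of $a_1$, we get $b_0=c_1b_1$. This contradicts the injectivity of $\pi_2$ on $X$ and proves the claim.

By (F2), $\pi_1(X)\subset\PP^{s-1}$ is a rational normal curve. By symmetry, so is $\pi_2(X)\subset\PP^n$. Both are isomorphic to $X$ by Lemma \ref{lem-proj}, so $(X,L,M)$ is the triple in (i).

\medskip
\noindent\textbf{Case $e\geq 1$.} Take $(a,b)\in X$, and let $P$ be as in Theorem \ref{thm-tang}. Since $e(W_a)=e$ by Lemma \ref{lem-proj}(ii), the first inequality of \eqref{eq-tang} gives
$$
\dim P\geq\dim X=e+1\geq 2.
$$
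If $s\geq 4$, then $W_a$ is extremal, by Lemma \ref{lem-proj}(ii). But then the inclusion $P\otimes b\subset W_a$ contradicts Lemma \ref{lem-proj}(i) for $W_a$. So $\dim A=3$, and by symmetry $\dim B=3$.

Each of $\pi_1$ and $\pi_2$ now embeds $X$, which has dimension $e+1\geq 2$, in a plane. Therefore $e=1$ and both maps are isomorphisms onto $\PP^2$. Thus $s=3$, $n=2$, $t=6$, and $(X,L,M)$ is the triple in (iv).

\medskip
It remains to identify $F$ in these two cases. The natural maps $A^*\to H^0(L)$ and $B^*\to H^0(M)$ are injective by Lemma \ref{lem-span}, and hence bijective because the dimensions agree. The multiplication $A^*\otimes B^*\to H^0(L\otimes M)$ is the multiplication of homogeneous polynomials, so it is surjective. Its kernel is the annihilator of the tensors $a\otimes b$ with $(a,b)\in X$, which is $W^\perp$ by Lemma \ref{lem-span}. By Remark \ref{rem-crit}, $F$ is the Schwarzenberger bundle of $(X,L,M)$.

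\subsection*{The case $k\geq 1$}
Now $m\geq 2$ and $\dim A\geq m+2$. Take a jumping pair $(a,\Gamma)$ on a component of $\JJ(W)$ of dimension $m(e+1)$. The tangent space at this point has dimension at least $m(e+1)$, and $e(W_a)\geq 0$. So \eqref{eq-tang} forces
$$
e(W_a)=0\qquad\text{and}\qquad\dim P=m\geq 2.
$$
On the other hand, the $m$-transitive space $W_a\subset(A/\langle a\rangle)\otimes B$ contains $P\otimes\Gamma$, and both $A/\langle a\rangle$ and $B$ have dimension at least $m+1$. Lemma \ref{lem-block}, applied to a two-dimensional subspace of $P$, gives $e(W_a)\geq 1$. This contradiction shows that the case does not occur, and completes the proof of Theorem \ref{thm-class}. \qed

\begin{Remark}
Conversely, every bundle of the list with $s\geq k+2$ has jumping locus of maximal dimension. In case (iii), the fiber of $E$ at $a$ is $a\otimes B_a$, and $E$ has rank $m+e$. So $\JJ(F)$ is the Grassmann bundle $G(m,E)$ over $\PP^m$, of dimension $m(e+1)$. Case (ii) is symmetric to this one. In cases (i) and (iv), evaluation of sections maps the variety of the triple, which has dimension $e+1$, injectively to $\JJ(F)$, and Theorem \ref{thm-tang} gives the opposite inequality.
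\end{Remark}

\end{document}
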